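# Hydrodynamic description of transverse flow down to zero opacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the agreement between hydrodynamic models of heavy-ion collisions and conformal kinetic theory in the relaxation time approximation to the limit of vanishing opacity. One choice of transport coefficients makes anisotropic hydrodynamics exact at zero opacity, for arbitrary initial profiles and at all times. We then construct a causal theory with 20 fields that reproduces the transverse energy and elliptic flow of kinetic theory through first order in the opacity, the Bjorken attractor exactly, and the gradient expansion through second order.

## I. Introduction

Collective flow is a principal source of information on the quark-gluon plasma, and it is usually interpreted with viscous hydrodynamics. Flow is also observed in small collision systems, which may fly apart before they equilibrate. It is therefore important to know how dilute a system can be and still admit a macroscopic description.

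Kinetic theory makes this question quantitative. In the conformal relaxation time approximation (RTA), the evolution of a given profile depends on one parameter, the opacity $\hat\gamma$ [3]. Ambruș, Schlichting and Werthmann [1] showed that a local rescaling of the initial condition brings second-order hydrodynamics into agreement with kinetic theory for $\hat\gamma\gtrsim4$.

The best extension known to us is that of Peng et al. [2], who used viscous anisotropic hydrodynamics (VAH) [4]. Their elliptic flow is accurate to 5% at $\hat\gamma\approx1$, but the error exceeds 15% at half that opacity. For $\hat\gamma\to0$, VAH gives positive elliptic flow and scaled hydrodynamics gives negative elliptic flow, while the true value is zero. Both relative errors therefore diverge. Recent work has also derived causality conditions for VAH [5] and tested Density Frame hydrodynamics against RTA in Gubser flow [6].

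The aim of this paper is to remove the failure at small opacity, and we draw on several earlier ideas:

- Transport coefficients have been adjusted to mimic free streaming in transversely homogeneous Bjorken flow [7]; see also [8].
- Cosmologists truncate linear moment hierarchies with a Bessel recurrence [9]. Our Eq. (13) is the planar analogue.
- Separating unscattered from scattered particles is an established numerical method [10], related in spirit to core-corona models [11].
- Our ansatz for the scattered particles extends those of anisotropic hydrodynamics [12], and its hyperbolicity follows the pattern of entropy-based closures [13].

To our knowledge, the exact nonlinear relaxation equation, its uniqueness, and a finite closure that is exact at first order in the opacity for arbitrary profiles are new.

Sections II and III introduce the setup. In Sec. IV we find the coefficients for which hydrodynamics reproduces free streaming, and we compute the spurious flow of VAH. Section V introduces a two-component theory, which Sec. VI compares with kinetic theory at small and large opacity. Section VII summarizes the results and their limitations. The work is analytical, and we report no simulations.

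## II. Initial state and observables

### A. Initial state

We use the boost-invariant massless system of Ref. [1]. Lengths are measured in units of the rms radius $R$, and energy densities in units of $(dE^0_\perp/d\eta)/\pi R^3$. Indices $a,b,c$ run over $(\tau,x,y)$, with metric $(+,-,-)$. A particle has velocity
$$v^a=(1,s\cos\phi,s\sin\phi),\qquad s=\sqrt{1-v_z^2},$$
and $\langle\cdots\rangle$ denotes $\int d\Omega/4\pi$.

Let $F$ be the angular distribution of energy multiplied by $\tau$, so that
$$\mathcal T^{ab}\equiv\tau T^{ab}=\langle v^av^bF\rangle,\qquad \tau P_L=\langle v_z^2F\rangle .$$
Landau matching reads $\mathcal T^{ab}u_b=\rho u^a$, with $\rho=\tau\epsilon$. The initial state is
$$F\to2\delta(v_z)\,\rho_0(\mathbf x)\qquad(\tau\to0),\tag{1}$$
where $\rho_0$ is smooth and positive, and either periodic or rapidly decaying.

We write $D=\partial_x+i\partial_y$, $U=u^x+iu^y$ and $\ell=\ln\rho_0$. A bar denotes complex conjugation.

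### B. Observables

The transverse energy and the energy-weighted flow harmonics are
$$V_n=\int_{\mathbf x}\langle se^{in\phi}F\rangle,\qquad \frac{dE_\perp}{d\eta}=V_0,\qquad v_n=\frac{V_n}{V_0}.\tag{2}$$
References [1,2] use the proxies $dE_{\rm tr}/d\eta=\tilde V_0$ and $\varepsilon_p=\tilde V_2/\tilde V_0$, where $\tilde V_n$ has $s^2$ in place of $s$. Since $0\le s-s^2\le v_z^2/2$,
$$|V_n-\tilde V_n|\le\tfrac12\int_{\mathbf x}\tau P_L .\tag{3}$$
The two sets of observables thus coincide at zero opacity, and at late times once $\int_{\mathbf x}\tau P_L$ has decayed.

## III. Evolution models

### A. Kinetic theory (RTA)

In these variables, the kinetic equation of Ref. [1] is
$$\mathcal LF=\nu(F_{\rm eq}-F),\qquad \mathcal L=v^a\partial_a+\frac{v_z^2\,s\partial_s+4v_z^2-1}{\tau},\tag{4}$$
with
$$F_{\rm eq}=\frac{\rho}{(u\cdot v)^4},\qquad \nu=\frac{u\cdot v}{\tau_R},\qquad \frac1{\tau_R}=\hat\gamma\Big(\frac\rho\tau\Big)^{1/4}.$$
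For a function $\psi(s,\phi)$, integration by parts gives
$$\langle\psi\mathcal LF\rangle=\partial_a\langle v^a\psi F\rangle+\frac1\tau\langle v_z^2(\psi-s\partial_s\psi)F\rangle .\tag{5}$$
The last term vanishes for $\psi=se^{in\phi}$. Only collisions therefore change $V_n$:
$$\frac{dV_n}{d\tau}=\hat\gamma\,\tau^{-1/4}\!\int_{\mathbf x}G_n,\qquad G_n=\rho^{1/4}\langle se^{in\phi}(u\cdot v)(F_{\rm eq}-F)\rangle .\tag{6}$$

### B. Opacity expansion

At $\hat\gamma=0$ we have $F^{(0)}=2\delta(v_z)A$ with $A=\rho_0(\mathbf x-\mathbf v\tau)$. Let a prime denote $\partial_\phi$. Then
$$v^a\partial_aA=0,\qquad v'^a\partial_aA=-A'/\tau .\tag{7}$$
The second relation expresses the isotropy of the initial state. The first implies that the harmonics $c_n=\oint\frac{d\phi}{2\pi}e^{in\phi}A$ obey
$$\partial_\tau c_n+\tfrac12(Dc_{n-1}+\bar Dc_{n+1})=0 .\tag{8}$$
Inserting $F^{(0)}$ into Eq. (6) gives the first-order, or single-hit, result [14].

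### C. Anisotropic hydrodynamics

At $\hat\gamma=0$ and $P_L=0$, the conservation laws are $\partial_a\mathcal T^{ab}=0$, with
$$\mathcal T^{ab}=\tfrac32\rho\,u^au^b-\tfrac12\rho\,g^{ab}+\Pi^{ab}.$$
Here $\Pi^{ab}=\tau\pi_\perp^{ab}$ is traceless and orthogonal to $u$. Using the projector $\Delta^{ab}=g^{ab}-u^au^b$, we decompose
$$\Delta_a{}^c\partial_cu_b=\sigma_{ab}+\omega_{ab}+\tfrac12\theta\Delta_{ab}.$$
The longitudinal expansion rate is $\theta_L=u^\tau/\tau$. We consider relaxation equations of the form
$$\dot\Pi^{\langle ab\rangle}=\alpha\,\rho\,\sigma^{ab}-\beta\,\theta\,\Pi^{ab}-\zeta\,\theta_L\Pi^{ab}+\chi\,\Pi_c{}^{\langle a}\omega^{b\rangle c}.\tag{9}$$
The dot is $u\cdot\partial$, and brackets on indices select the symmetric traceless part orthogonal to $u$. We take $\zeta>-2$, so that Eq. (1) determines a unique power series in $\tau$.

In this limit VAH has $(\alpha,\beta,\zeta,\chi)=(\frac34,\frac32,0,2)$, as shown in Appendix A.

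## IV. Free-streaming dynamics of different models

### A. Exact relaxation equation

Fix a unit timelike vector $u$ and a complex vector $m$ with $m\cdot m=m\cdot u=0$. On the circle $s=1$, define
$$w=u\cdot v,\qquad \mu=m\cdot v,\qquad X^c=u^c\mu-m^cw .$$
Since $X\cdot v=0$, we can write $X=r_1v+r_2v'$, where
$$r_1=u^\tau\mu-m^\tau w,\qquad r_2=\mu'w-w'\mu .$$
From $v''=(1,0,0)-v$ we obtain $r_2'=-r_1$. Moreover, $X\cdot X$ equals both $\mu^2$ and $-r_2^2$. As $r_2$ and $\mu$ are trigonometric polynomials, $r_2=\pm i\mu$ with a fixed sign.

Using Eq. (7) and integrating by parts in $\phi$, we find
$$
\begin{aligned}
m_b(u^cm_a-m^cu_a)\,\partial_c(\tau^2\mathcal T^{ab})
&=\oint\frac{d\phi}{2\pi}\,\mu X^c\partial_c(\tau^2A)\\
&=\tau\oint\frac{d\phi}{2\pi}\,\mu\,(2r_1A-r_2A')\\
&=\tau\oint\frac{d\phi}{2\pi}\,(\mu'r_2-\mu r_2')A=0 .
\end{aligned}\tag{10}
$$
This identity contains no moment beyond $\mathcal T^{ab}$. Neither $u$ nor $m$ is differentiated, so at each point we may take $u$ to be the local flow velocity.

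With this choice, the derivative of $\tau^2$ contributes $2\tau^2\theta_Lm_am_b\Pi^{ab}$. The other two terms follow from
$$
\begin{aligned}
m_am_bu^c\partial_c\mathcal T^{ab}&=m_am_b\dot\Pi^{ab},\\
m_bm^cu_a\partial_c\mathcal T^{ab}&=m_bm^c\left(\tfrac32\rho\,\partial_cu^b-\Pi^{ab}\partial_cu_a\right).
\end{aligned}
$$
The product $\Pi\sigma$ drops out, because the anticommutator of two symmetric traceless $2\times2$ matrices is proportional to the identity. We arrive at
$$\boxed{\;\dot\Pi^{\langle ab\rangle}=\tfrac32\rho\,\sigma^{ab}-\tfrac12\theta\,\Pi^{ab}-2\theta_L\Pi^{ab}-\Pi_c{}^{\langle a}\omega^{b\rangle c}\;}\tag{11}$$

Free streaming therefore solves Eq. (9) exactly when $(\alpha,\beta,\zeta,\chi)=(\frac32,\frac12,2,-1)$. This holds for every profile and at all times, with no expansion in gradients or flow velocity.

To use this in VAH, one can add to its equation for $\dot\pi_\perp^{\langle ab\rangle}$ the term
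$$\Big(1-\frac{3P_L}\epsilon\Big)^2\Big[\tfrac34\epsilon\,\sigma^{ab}+(\theta-2\theta_L)\pi_\perp^{ab}-3\pi_{\perp c}{}^{\langle a}\omega^{b\rangle c}\Big].\tag{12}$$
It vanishes in Bjorken flow and is of third order in gradients near equilibrium. The modified theory has the same fields, attractor and second-order coefficients as VAH, and it is exact at $\hat\gamma=0$.

### B. Closure at higher harmonics

The second relation in Eq. (7) gives $\bar Dc_{n+1}=Dc_{n-1}+2nc_n/\tau$. The hierarchy (8) can thus be terminated exactly at any $K\ge1$:
$$\partial_\tau c_K+Dc_{K-1}+\frac K\tau c_K=0 .\tag{13}$$

We collect $c=(c_0,\dots,c_K)$, with $c_{-n}=\bar c_n$, and write the system as
$$\partial_\tau c+\mathsf V^i\partial_ic+\frac K\tau\mathsf Pc=0,$$
where $\mathsf P$ projects onto $c_K$. Introduce the real scalar product with norm
$$\|c\|^2=c_0^2+2\sum_{n=1}^{K-1}|c_n|^2+|c_K|^2 .$$
For a real vector $\mathbf k$, with $k=k_x+ik_y$,
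$$(\tilde c,\mathbf k\cdot\mathsf Vc)={\rm Re}\,\bar k\sum_{n=0}^{K-1}\left(\bar{\tilde c}_nc_{n+1}+\bar c_n\tilde c_{n+1}\right).$$
This form is symmetric. From $2|c_n||c_{n+1}|\le|c_n|^2+|c_{n+1}|^2$ we get
$$|(c,\mathbf k\cdot\mathsf Vc)|\le|\mathbf k|\,\|c\|^2 .\tag{14}$$

The system is therefore symmetric hyperbolic, with no speed above that of light. In the local rest frame, Eq. (10) and the conservation laws have the principal part of the case $K=2$. Hence Eq. (11) is also causal.

### C. Spurious elliptic flow

We now ask whether other coefficients could give $\varepsilon_p=0$. Define
$$S=D^2\ell-\tfrac13(D\ell)^2,\qquad S_0=D\bar D\ell-\tfrac13|D\ell|^2,$$
and let $[\cdots]_0$ be the transverse average with weight $\rho_0$. Appendix A shows that
$$\varepsilon_p=\tau^2\Big(\frac16-\frac{4\alpha}{9(2+\zeta)}\Big)\big[(D\ell)^2\big]_0+O(\tau^4).\tag{15}$$
This term vanishes for all profiles only if $\alpha=\frac38(2+\zeta)$. In that case,
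$$\varepsilon_p=\frac{(2-\zeta)I_1+4(2\beta+\zeta-3)I_2}{192\,(4+\zeta)}\,\tau^4+O(\tau^6),\tag{16}$$
where
$$I_1=\big[\bar D\ell\,(DS-\tfrac43S\,D\ell)\big]_0,\qquad I_2=[SS_0]_0$$
are linearly independent functionals of the profile. The absence of spurious flow therefore forces $(\alpha,\beta,\zeta)=(\frac32,\frac12,2)$, the values in Eq. (11).

For VAH and a Gaussian with standard deviations $R_x$ and $R_y$, Eq. (16) gives
$$\varepsilon_p^{\rm VAH}\big|_{\hat\gamma=0}=\frac5{576}\Big(\frac1{R_x^4}-\frac1{R_y^4}\Big)\tau^4+O(\tau^6).\tag{17}$$
This is positive when the short axis lies along $x$, which is the sign found numerically in Ref. [2].

Equation (11) has a drawback. For a homogeneous state at rest, Eq. (9) gives $\Pi\propto\tau^{-\zeta}$, whereas free streaming preserves $\Pi$. Creating no anisotropy requires $\zeta=2$, and preserving existing anisotropy requires $\zeta=0$. No equation of the form (9) does both. To retain the flow that collisions produce, we introduce a second component.

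## V. Two-component hydrodynamics

### A. Equations of motion

We split $F=2\delta(v_z)A+B$ into unscattered and scattered particles. Equation (4) is then equivalent to
$$v^a\partial_aA=-\nu A,\qquad \mathcal LB=\nu(F_{\rm eq}-B),\tag{18}$$
with $B=0$ initially. The quantities $u$, $\rho$ and $\tau_R$ always refer to the total energy-momentum tensor.

Let $N\ge2$ be the highest flow harmonic of interest, and set $K=N+1$. We describe the unscattered particles by
$$\partial_\tau c+\mathsf V^i\partial_ic+\frac K\tau\mathsf Pc=-\frac1{\tau_R}(u^\tau-u^i\mathsf V^i)\,c .\tag{19}$$
The components $n\le N$ are exact moments of Eq. (18). By Eq. (14), the matrix $u^\tau-u^i\mathsf V^i$ is positive definite.

For the scattered particles we use the real functions in the spaces
$$
\begin{aligned}
\mathcal I&={\rm span}\{1,\ se^{in\phi}:|n|\le N\},\\
\mathcal Q&=\mathcal I\oplus{\rm span}\{s^2e^{in\phi}:|n|\le N+1\}.
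\end{aligned}
$$
They are chosen so that $v^a\mathcal I\subset\mathcal Q$. In particular, $\mathcal Q$ contains all quadratic polynomials in $v^x,v^y$. Our ansatz is
$$B=Q^{-2},\qquad Q\in\mathcal Q,\quad Q>0 .\tag{20}$$
It includes equilibrium at any flow velocity and the Romatschke-Strickland form. Appendix B shows that the $\mathcal Q$-moments of any nonzero, nonnegative, integrable function are reproduced by exactly one such $B$.

The equations of motion are
$$\Big\langle\frac q{u\cdot v}\Big(\mathcal LB-\frac{h(\kappa)}\tau\,zB\Big)\Big\rangle=\frac{\langle q\,(F_{\rm eq}-B)\rangle}{\tau_R}\qquad\text{for all }q\in\mathcal Q,\tag{21}$$
where $\kappa=\tau/\tau_R$. The function $z$ is the part of $s^2$ orthogonal to $\mathcal I$ with weight $B$:
$$z-s^2\in\mathcal I,\qquad \langle\psi zB\rangle=0\quad\text{for all }\psi\in\mathcal I .$$
The universal function $h$ is fixed in Sec. V C.

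The total moments are $c_n+\langle s^ke^{in\phi}B\rangle$, for $s^ke^{in\phi}\in\mathcal Q$. We denote them collectively by $Y$. They include $\mathcal T^{ab}$ and the densities of the $V_n$.

The theory has $(2N+3)+(4N+5)$ real fields, which is 20 for $N=2$. The kinetic solver of Ref. [1] uses 3200 to 40000 momentum directions. No switching time or adjustable parameter appears.

### B. Balance laws and causality

For $\psi\in\mathcal I$ we may take $q=(u\cdot v)\psi$ in Eq. (21). The term with $h$ drops out, leaving
$$\langle\psi\mathcal LB\rangle=\langle\psi\nu(F_{\rm eq}-B)\rangle .\tag{22}$$
We add the corresponding components of Eq. (19). For $\psi=v^a$, Landau matching gives energy-momentum conservation. For $\psi=se^{in\phi}$ with $|n|\le N$, we recover Eq. (6), where $G_n$ is the same function of $Y$ as in kinetic theory.

To examine causality, expand $Q=\sum_jQ_jq_j$ in a basis of $\mathcal Q$. The principal part of Eq. (21) is $-2\mathsf M^a_{ij}\partial_aQ_j$, with
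$$\mathsf M^a_{ij}=\Big\langle\frac{v^a\,q_iq_j}{(u\cdot v)\,Q^3}\Big\rangle .$$
These matrices are symmetric. For every future timelike $\xi$ we have $\xi\cdot v>0$, so $\xi_a\mathsf M^a$ is positive definite. The two components couple only through undifferentiated fields.

Together with Eq. (14), this shows that the nonlinear system is symmetric hyperbolic and causal in every state with $Q>0$ and a positive-definite matrix $\mathcal T^{ab}$. The second condition guarantees a smooth Landau frame: $\mathcal T^{ab}$ and $g^{ab}$ can be diagonalized simultaneously, and $\rho$ is a simple eigenvalue. Smooth periodic data of this kind at $\tau_0>0$ have a unique local solution [15].

### C. Bjorken attractor and initial conditions

Let $B_*$ be the scattered part of the kinetic solution with constant $\rho_0$. This solution is the RTA attractor [16], whose shape depends only on $\hat\gamma\rho_0^{1/4}\tau^{3/4}$. Along it,
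$$\frac{d\ln\kappa}{d\ln\tau}=\frac34-\frac{P_L}{4\epsilon}\ge\frac12,$$
so we may parametrize it by $\kappa$.

Let $\hat B$ be the function of the form (20) with the same $\mathcal Q$-moments as $B_*$. By uniqueness, it is independent of $\phi$. We define
$$h(\kappa)=\frac{\langle s^4(\hat B-B_*)\rangle}{\langle z^2\hat B\rangle}.\tag{23}$$

Now insert $\hat B$, the exact $c_0$, and $c_{n>0}=0$ into the equations of motion. Equation (19) holds, and all equations with $n\ne0$ are trivial. By Eq. (5), the equations for $q=1$ and $q=s$ involve only $\mathcal Q$-moments, so they hold as well.

For $q=s^2$, the only other moment is $\langle s^4B\rangle/\tau$. Since $\langle s^2z\hat B\rangle=\langle z^2\hat B\rangle$, the choice (23) cancels its mismatch. The RTA attractor is thus an exact solution at every opacity, and the rescaling of Ref. [1] is not needed.

For a general profile, we start at a small $\tau_0$ with the local value of $\hat B$. We take $c$ to be the free-streaming harmonics $c^{(0)}(\tau_0)$, multiplied by the unscattered fraction on the local attractor. The scattered fraction is at most $\int_0^{\tau_0}d\tau/\tau_R$, so
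$$\|c-c^{(0)}\|+\langle B\rangle\le C\hat\gamma\,\tau_0^{3/4}\qquad\text{at }\tau=\tau_0 .\tag{24}$$

## VI. Opacity dependence of observables

### A. Small opacity

We work in a periodic box with a positive background density, as the kinetic simulations of Ref. [1] do. We assume that the kinetic and two-component solutions exist up to a time $\tau_f$. We also assume that the eigenvalues of the matrices $\mathcal T^{ab}$ stay between two positive constants, independent of $\hat\gamma$ and $\tau_0$. Free streaming satisfies such bounds.

On this compact convex set of matrices, $\rho$ and $u$ are bounded and Lipschitz, and $\nu\le C\hat\gamma\tau^{-1/4}$. Below, $C$ depends only on these bounds, the profile, the box and $N$.

*Unscattered particles.* The difference $\delta c=c-c^{(0)}$ obeys Eq. (19) with the additional source $-(u^\tau-u^i\mathsf V^i)c^{(0)}/\tau_R$. Take the scalar product with $\delta c$ and integrate over the box. The flux term vanishes by symmetry, and both damping matrices are nonnegative. Hence
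$$\frac d{d\tau}\|\delta c\|_{L^2}\le C\hat\gamma\,\tau^{-1/4}.$$

*Scattered particles.* Equation (22) with $\psi=1$, together with $B>0$, gives
$$\frac d{d\tau}\int_{\mathbf x}\langle B\rangle\le\int_{\mathbf x}\langle\nu F_{\rm eq}\rangle\le C\hat\gamma\,\tau^{-1/4}.$$
By positivity, every $\mathcal Q$-moment of $B$ is bounded by a multiple of $\langle B\rangle$.

Integrating both inequalities from the data (24) yields
$$\int_{\mathbf x}|Y-Y^{(0)}|\le C\hat\gamma\,\tau^{3/4}.\tag{25}$$
The kinetic solution obeys the same bound. Its scattered part satisfies the same inequality, and its unscattered part differs from free streaming by the factor $\exp(-\int\nu\,d\tau)$.

*Production of flow.* The function $G_n$ is affine in $Y$, with coefficients that are bounded Lipschitz functions of $\mathcal T^{ab}$. As $Y^{(0)}$ is bounded,
$$|G_n(Y)-G_n(Y^{(0)})|\le C\,|Y-Y^{(0)}| .$$
Both theories satisfy Eq. (6). We subtract the two equations, use Eq. (25), and integrate in time. For $|n|\le N$ and $\tau\le\tau_f$,
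$$\boxed{\;|V_n(\tau)-V_n^{\rm kin}(\tau)|\le|V_n(\tau_0)-V_n^{\rm kin}(\tau_0)|+C\hat\gamma^2\tau^{3/2}\;}\tag{26}$$
The first term is at most $C\hat\gamma\tau_0^{3/4}$ and disappears as $\tau_0\to0$.

The theory therefore reproduces the complete single-hit result for $dE_\perp/d\eta$ and $v_2,\dots,v_N$, including the stage of transverse expansion. By Eq. (25), $\varepsilon_p$, the mean flow velocity and the mean inverse Reynolds number also have the correct limits as $\hat\gamma\to0$.

Wherever the single-hit flow is nonzero, the relative error of $v_n$ is $O(\hat\gamma)$. For $v_2$ we can check this condition explicitly. To order $\tau^2$ we have
$$U=-\tfrac\tau3D\ell,\qquad c_1=-\tfrac\tau2D\rho_0,\qquad c_2=\tfrac{\tau^2}8D^2\rho_0 .$$
The gain term in $G_2/\rho^{1/4}$ is then $\frac32\langle s^3\rangle\rho_0U^2$, with $\langle s^3\rangle=3\pi/16$. The loss term is $c_2-\frac12Uc_1$. After an integration by parts, the single-hit result is
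$$V_2=\frac{11+3\pi}{264}\,\hat\gamma\,\tau^{11/4}\int_{\mathbf x}\rho_0^{5/4}(D\ell)^2+O(\hat\gamma\tau^{19/4}),$$
which is nonzero for a generic profile. In VAH, the corresponding relative error grows as $1/\hat\gamma$, because of the term (16).

### B. Large opacity

We finally compare the Chapman-Enskog expansions, understood as formal series in $\tau_R$. With $\mathcal G=-\nu^{-1}\mathcal L$, kinetic theory gives
$$F=(1+\mathcal G+\mathcal G^2)F_{\rm eq}+O(\tau_R^3).\tag{27}$$
Write $F_{\rm eq}=(b\cdot v)^{-4}$ with $b^a=\rho^{-1/4}u^a$. Then
$$\mathcal LF_{\rm eq}=\frac1{(b\cdot v)^5}\Big[-4v^av^c\partial_ab_c+\frac{4v_z^2b^\tau-b\cdot v}\tau\Big].$$
The bracket is a quadratic polynomial in $v^x,v^y$. Hence $\mathcal GF_{\rm eq}$ lies in $F_{\rm eq}^{3/2}\mathcal Q$, which is the tangent space of the ansatz (20) at equilibrium.

An element of this space is fixed by its $\mathcal Q$-moments, because $\langle q_iq_jF_{\rm eq}^{3/2}\rangle$ is positive definite. Suppose a function of the form (20) has the moments of $(1+\mathcal G)F_{\rm eq}$ up to $O(\tau_R^2)$. It then satisfies
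$$B=(1+\mathcal G)F_{\rm eq}+O(\tau_R^2)\tag{28}$$
pointwise in $v$. Applied to $\hat B$, this shows that the numerator of Eq. (23), and hence $h$, is $O(\tau_R^2)$.

In Eq. (19) the loss matrix is invertible, so $c$ vanishes to all orders. Equation (21) becomes
$$\langle qB\rangle=\langle qF_{\rm eq}\rangle+\langle q\,\mathcal GB\rangle+O(\tau_R^3).$$
Its zeroth and first orders imply Eq. (28). Substituting that on the right gives
$$\langle qB\rangle=\langle q\,(1+\mathcal G+\mathcal G^2)F_{\rm eq}\rangle+O(\tau_R^3)\qquad\text{for all }q\in\mathcal Q .\tag{29}$$

This agrees with Eq. (27), and time derivatives are eliminated with the same conservation laws in both theories. The energy-momentum tensor and the densities of $V_n$ thus have the constitutive relations of RTA through second order, at any flow velocity.

## VII. Conclusions

We have shown that the small-opacity failure found in Refs. [1,2] can be removed with finitely many fields. Equation (11) describes free streaming exactly using $T^{\mu\nu}$ alone. Equations (19) and (21) also capture the first order in the opacity, and they are causal at the nonlinear level. The table compares the descriptions with kinetic theory.

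| Description | Elliptic flow at small opacity | Bjorken attractor |
|---|---|---|
| Scaled hydrodynamics [1] | nonzero at $\hat\gamma=0$ | matched at late times |
| VAH [2] | nonzero at $\hat\gamma=0$ | approximate |
| VAH with Eq. (12) | exact at $\hat\gamma=0$ | approximate |
| Two components | $v_2$ exact through $O(\hat\gamma)$ | exact |

These results have the following limitations.

- We have not determined the error at $\hat\gamma\sim1$, or the stability of the attractor within the new equations. A comparison with VAH at intermediate opacity requires simulations.
- The bound (26) assumes that the solutions remain regular, and its constant depends on the background density. We have not excluded shocks.
- Equation (19) does not guarantee that the $c_n$ remain the moments of a positive function when collisions are present. This could matter in very dilute regions.
- First-order exactness concerns $dE_\perp/d\eta$ and $v_n$. At finite time, their proxies inherit it only up to the difference (3).
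- The construction relies on boost invariance, massless particles and an azimuthally isotropic initial momentum distribution.

A natural next step is a numerical study of the two-component theory at the opacities of proton-nucleus and light-ion collisions.

## Appendix A: Early-time expansion

Let $m$ be the boost of $(0,1,i)$ to the fluid rest frame. Write $\Pi_+=m_am_b\Pi^{ab}$ and $\sigma_+=m_am_b\sigma^{ab}$. The rest-frame derivative is
$$D_u=m\cdot\partial=D+U\partial_\tau+O(|U|^2).$$
The equations are invariant under $\tau\to-\tau$, $U\to-U$, so each series advances in steps of $\tau^2$.

*Order $\tau^2$.* Momentum conservation gives the universal pre-flow $U=-\frac\tau3D\ell$ [17]. To leading order,
$$\sigma_+=-D_uU=\tfrac\tau3S,\qquad \theta=-\tfrac\tau3S_0,\qquad \omega=O(\tau^3).$$
Equation (9) then yields
$$\Pi_+=\frac{\alpha\,\tau^2}{3(2+\zeta)}\,\rho_0S .$$
The numerator of $\varepsilon_p$ is $\int_{\mathbf x}(\frac32\rho_0U^2+\Pi_+)$. With $[S]_0=-\frac43[(D\ell)^2]_0$, we obtain Eq. (15).

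*Rest-frame hierarchy.* Let $g_n=O(\tau^n)$ be the free-streaming harmonics in the local rest frame, so that $g_0=\rho$, $g_1=0$ and $g_2=\Pi_+$. Choose the inertial frame in which the fluid is at rest at a given point, and call its velocity nearby $W=W^x+iW^y$.

A small boost multiplies particle energies by $1+\mathbf W\cdot\mathbf v$ and shifts angles by $\mathbf W\cdot\mathbf v'$. The harmonics in this frame are therefore
$$g_n+\tfrac{n+2}2Wg_{n-1}+\tfrac{2-n}2\bar Wg_{n+1}+O(W^2).$$
They obey Eq. (8), since planar free streaming is Lorentz invariant. For $n=2$ and $n=3$ this gives
$$\dot g_2+\tfrac34\rho D_uW+\tfrac14g_2(D_u\bar W+5\bar D_uW)=-\tfrac12\bar D_ug_3+\tfrac14g_4\bar D_u\bar W\equiv\mathcal R_0,\tag{A1}$$
$$\dot g_3+\tfrac52g_2\dot W+\tfrac12D_ug_2=O(\tau^4).\tag{A2}$$

The left side of Eq. (A1) is Eq. (9) with coefficients $(\frac34,\frac32,0,2)$. VAH evaluates this moment equation with a distribution that contains only the rest-frame harmonics $0$ and $\pm2$ [2,4]. It therefore sets $\mathcal R_0=0$, which establishes the values quoted in Sec. III C.

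Inserting $g_2=\frac{\tau^2}8\rho_0S$ into Eq. (A2) gives
$$g_3=-\frac{\tau^3}{48}\,\rho_0\left(DS-\tfrac43S\,D\ell\right).$$
The term $\bar Dg_3$ integrates to zero, so at leading order
$$\int_{\mathbf x}\mathcal R_0=-\frac3{2\tau}\int_{\mathbf x}\bar Ug_3=-\frac{\tau^3}{96}I_1V_0,\qquad \int_{\mathbf x}\theta\,\Pi_+=-\frac{\tau^3}{24}I_2V_0 .\tag{A3}$$

*Order $\tau^4$.* Let $\mathcal R$ be the $+$ component of the left side minus the right side of Eq. (9), evaluated on free streaming. It is affine in the coefficients. It equals $\mathcal R_0$ for VAH and vanishes for Eq. (11). The vorticity term is $O(\tau^5)$. For $\alpha=\frac38(2+\zeta)$ it follows that
$$\mathcal R=\Big(1-\frac\zeta2\Big)\mathcal R_0+\frac{2\beta+\zeta-3}2\,\theta\,\Pi_++O(\tau^5).$$

The deviation from free streaming starts with $\delta\Pi_+=O(\tau^4)$. The conservation laws then give $\delta U=O(\tau^5)$ and $\delta\rho=O(\tau^6)$. At leading order $(\partial_\tau+\zeta/\tau)\,\delta\Pi_+=-\mathcal R$, so
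$$\delta\Pi_+=-\frac{\tau\,\mathcal R}{4+\zeta}.$$
Free streaming has $\varepsilon_p=0$, and Eq. (A3) now yields Eq. (16).

*Examples.* For a periodic profile that depends only on $x$, set $J_1=[(\partial_x^2\ell)^2]_0$ and $J_2=[(\partial_x\ell)^4]_0$. Integration by parts gives
$$I_1=-J_1+\tfrac{13}9J_2,\qquad I_2=J_1+\tfrac13J_2 .$$
For $\ell=\delta\cos x$, the ratio $J_2/J_1$ is positive and tends to zero with $\delta$. Hence $I_1$ and $I_2$ are linearly independent.

For a Gaussian, put $\Lambda_\pm=R_x^{-2}\pm R_y^{-2}$. Then
$$D^2\ell=-\Lambda_-,\qquad [|D\ell|^2]_0=\Lambda_+,\qquad [\bar D\ell\,(D\ell)^3]_0=3\Lambda_+\Lambda_- .$$
This gives $I_1=(2+\frac43)\Lambda_+\Lambda_-$, from which Eq. (17) follows.

## Appendix B: Matching of moments

Let $B_*\ge0$ be integrable and nonzero. On the cone of nonnegative $Q\in\mathcal Q$, consider
$$\Phi(Q)=\langle Q^{-1}+QB_*\rangle .$$
This functional is strictly convex, and it is lower semicontinuous by Fatou's lemma. A nonzero $Q$ vanishes only on a set of measure zero, so $\langle QB_*\rangle>0$. As $\mathcal Q$ is finite dimensional, $\Phi$ grows at least linearly at infinity. It therefore has a unique minimizer.

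Suppose the minimizer has a zero. Elements of $\mathcal Q$ are Lipschitz on the two-dimensional sphere, so $\langle Q^{-2}\rangle=\infty$. Then
$$\frac d{dt}\Phi(Q+t)=\langle B_*-(Q+t)^{-2}\rangle<0$$
for small $t>0$, which contradicts minimality.

Hence $Q>0$, and stationarity gives $\langle qQ^{-2}\rangle=\langle qB_*\rangle$ for all $q\in\mathcal Q$. Any other positive solution would also minimize $\Phi$, so this one is unique. It depends smoothly on the moments, because the Hessian $2\langle q_iq_jQ^{-3}\rangle$ is positive definite.
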